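\documentclass[11pt]{article}

\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{enumitem,booktabs,tabularx}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist{leftmargin=*,itemsep=0.25em,topsep=0.35em}
\numberwithin{equation}{section}
\newcommand{\cl}{\bm c}
\newcommand{\dl}{\bm d}
\newcommand{\el}{\bm e}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{axiom}{Axiom}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title{A Pivotal-Voter Proof of the Characterisations of Junta Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

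\begin{document}
\maketitle

\begin{abstract}
\noindent
Fioravanti, Kurata and Stamatis characterise the junta rules for aggregating classifications by adding Responsibility, Split Stability or Rejection Stability to Independence and Supportiveness.
We give a simpler proof of these characterisations, under the original hypotheses.
If the supporters of an accepted category withdraw one by one, one of them must overturn the decision.
Each stability axiom implies in a few lines that this individual can always secure the category alone, and such individuals make up the junta.
No theory of grills or filters is needed.
The characterisation for infinite populations follows from the finite one by grouping individuals into blocs.

\medskip
\noindent\textit{Keywords}: classification aggregation, multiple memberships, junta rules, pivotal voters

\noindent\textit{JEL classification}: D71
\end{abstract}

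\section{Introduction}\label{sec:intro}

We consider a group whose members each sort the same objects into the same categories, leaving no category empty, and who must agree on a collective classification.
If society may give an object only one category, and there are at least three categories, independence and unanimity lead to dictatorship \citep{MM}.
\citet{FKS}, henceforth FKS, let society give an object several categories.
They obtain the \emph{junta rules}: each object--category pair has its own coalition, and any one member of that coalition can place the object in the category.
Their main result is that, given Independence and Supportiveness, Responsibility and Rejection Stability each characterise these rules, and Split Stability characterises those whose coalitions do not vary with the category.

Responsibility yields the juntas almost directly.
The work lies in the two stability axioms, which FKS treat by different methods.
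For Split Stability, they construct the families of winning coalitions, show that these coincide across categories, verify that they are grills, and apply a structure theorem for finite grills.
For Rejection Stability, they extend the axiom by induction to any finite number of profiles, deduce Responsibility, and return to their first characterisation.

We replace both routes by one observation.
Take an accepted category and let its supporters withdraw in turn.
The category is rejected once they have all left, so one of them is \emph{pivotal}.
It is therefore enough to show that a pivotal individual is \emph{decisive}, meaning that her support always suffices (Lemma~\ref{lem:pivot}).
This is a statement about one individual.
It follows from a single application of Rejection Stability, or from two applications of an identity supplied by Split Stability.

Theorems~\ref{thm:resp}--\ref{thm:rs} below are Theorems~1--3 of FKS, including the conditions on the juntas, their uniqueness and the effect of neutrality.
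Theorem~\ref{thm:inf} is their Theorem~4, on infinite populations.
The statements are theirs, and our contribution is the proof, which relies on no outside result.

\subsection*{Related literature}

The dictatorship theorem for classifications is due to \citet{KR} for two categories and to \citet{MM} for three or more; \citet{Filmus} gives a quantitative version.
To our knowledge, the only earlier proof of the junta characterisations is that of FKS.
We keep the parts of it that are already direct, and we prove them again here: the conditions for a junta rule to be admissible and neutral, the argument from Responsibility, and the fact that under Split Stability acceptance depends only on the set of supporters (their Claim~1).

Pivotal voters were introduced into the proof of Arrow's theorem by \citet{Barbera}, and the method was streamlined by \citet{Geanakoplos} and \citet{Yu}.
\citet{CHOS} apply it to single-valued classifications.
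Their pivot becomes a dictator through the surjectivity of the outcome, which links different objects.
Our argument stays at one object, and it may find many pivots, all of whom join the junta.

Identity~\eqref{eq:split} uses the three-category profile from Claim~3 of FKS, with a single defector and with the two category labels kept distinct.
It is a Boolean counterpart of the additivity equation behind linear opinion pooling \citep{AW,McConway}.
On infinite societies and their decisive coalitions, see \citet{KS}.
Treating the cells of a finite partition as single voters is a standard device, for which we claim no novelty.

\subsection*{Paper organisation}

Section~\ref{sec:prelim} sets out the model.
Section~\ref{sec:junta} describes junta rules and proves the pivot lemma, and Section~\ref{sec:char} derives the three characterisations.
Section~\ref{sec:inf} treats infinite populations, with the proof in Appendix~\ref{app}.
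Section~\ref{sec:concl} compares the two proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

There is a nonempty set $N$ of individuals, a set $X$ of $m$ objects and a set $P$ of $p$ categories, where $m$ and $p$ are finite and $m\geq p\geq2$.
The set $N$ may be infinite except where we assume otherwise.
Each individual reports a member of $\C$, the set of surjections from $X$ to $P$.
We write $\cl=(c_i)_{i\in N}\in\C^N$ for a \emph{profile}, and $(c_i,\dl_{-i})$ for the profile $\dl$ with the report of $i$ replaced by $c_i$.

A \emph{classification aggregation correspondence} (CAC) $F$ specifies a set $F(\cl)(x)\subseteq P$ for each profile $\cl$ and object $x$.
At every profile these sets must be nonempty and their union must be $P$.
Category $r$ is \emph{accepted} at $x$ if $r\in F(\cl)(x)$, and \emph{rejected} otherwise.
Its \emph{supporters} at $x$ form the set
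\[
S_r(x,\cl)=\{i\in N\mid c_i(x)=r\}.
\]

Since $m-1\geq p-1\geq1$, for each $x$ and $r$ we can fix a report $u^{x,r}\in\C$ that sends $x$, and no other object, to $r$.
In particular, every coalition is the set of supporters of $r$ at $x$ in some profile: its members report $u^{x,r}$ and the others report $u^{x,s}$ for some $s\neq r$.

\subsection{Basic axioms}

All axioms are those of FKS, and each is required for all profiles, objects and categories.
The first two are maintained throughout.

\begin{axiom}[Independence]
If $c_i(x)=d_i(x)$ for all $i\in N$, then $F(\cl)(x)=F(\dl)(x)$.
\end{axiom}

\begin{axiom}[Supportiveness]
If $r\in F(\cl)(x)$, then $S_r(x,\cl)\neq\emptyset$.
\end{axiom}

In the next two axioms, the permutation is applied to every report.

\begin{axiom}[Object Neutrality]
$F(\cl\circ\mu)(x)=F(\cl)(\mu(x))$ for each permutation $\mu$ of $X$.
\end{axiom}

\begin{axiom}[Category Neutrality]
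$F(\sigma\circ\cl)(x)=\sigma(F(\cl)(x))$ for each permutation $\sigma$ of $P$.
\end{axiom}

\section{Junta rules and pivotal individuals}\label{sec:junta}

\subsection{The class of junta rules}

Coalitions $M_{x,r}\subseteq N$, called \emph{juntas}, define the \emph{\textbf{junta rule}}
\[
J^{(M_{x,r})}(\cl)(x)=\{r\in P\mid S_r(x,\cl)\cap M_{x,r}\neq\emptyset\}.
\]
The rule is \emph{\textbf{object-dependent}}, and written $J^{(M_x)}$, if $M_{x,r}=M_x$ for all $r$.
It is \emph{\textbf{uniform}}, and written $J^M$, if all the juntas equal $M$.
Every junta rule plainly satisfies Independence and Supportiveness.

\begin{proposition}\label{prop:junta}
Let $J=J^{(M_{x,r})}$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item $J$ is a CAC if and only if
\begin{equation}\label{eq:common}
\bigcap_{r\in P}M_{x,r}\neq\emptyset\ \text{ for all }x\in X
\qquad\text{and}\qquad
\bigcap_{x\in X}M_{x,r}\neq\emptyset\ \text{ for all }r\in P.
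\end{equation}
For an object-dependent rule, this reduces to $\bigcap_xM_x\neq\emptyset$.
\item $J$ determines its juntas. It satisfies Category Neutrality if and only if they do not depend on $r$, and Object Neutrality if and only if they do not depend on $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) A member of $\bigcap_rM_{x,r}$ always has her category for $x$ accepted.
If there is no such member, let each $i$ report $u^{x,r}$ for some $r$ with $i\notin M_{x,r}$; then $x$ receives no category.
A member of $\bigcap_xM_{x,r}$ always places some object in $r$, and this is accepted.
If there is no such member, let each $i$ report $u^{x,r}$ for some $x$ with $i\notin M_{x,r}$; then $r$ receives no object.

(ii) We have $i\in M_{x,r}$ exactly when $r$ is accepted at $x$ with $i$ as its only supporter.
Permuting categories or objects in such a profile shows that neutrality forces the stated invariance.
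The converse is clear from the formula for $J$.
\end{proof}

\subsection{The pivot lemma}

\begin{definition}
Fix a CAC $F$. Individual $i$ is
\begin{itemize}[noitemsep]
\item \emph{decisive} for $(x,r)$ if $r\in F(\cl)(x)$ whenever $c_i(x)=r$;
\item \emph{pivotal} for $(x,r)$ if there are profiles $\cl$ and $\cl'$, differing only in her report, such that $c_i(x)=r\neq c_i'(x)$, $r\in F(\cl)(x)$ and $r\notin F(\cl')(x)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:pivot}
Let $N$ be finite and let $F$ satisfy Supportiveness.
Suppose that each $M_{x,r}$ contains all the individuals who are pivotal for $(x,r)$, and only individuals who are decisive for $(x,r)$.
Then $F=J^{(M_{x,r})}$.
\end{lemma}

\begin{proof}
If $r$ has a supporter in $M_{x,r}$, it is accepted at $x$ because she is decisive.
Conversely, let $r$ be accepted at $x$.
Change the reports of its supporters to $u^{x,s}$, with $s\neq r$, one at a time.
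By Supportiveness, $r$ is rejected at the end, so some step turns acceptance into rejection.
The supporter who moves at that step is pivotal, and hence belongs to $M_{x,r}$.
\end{proof}

The basic axioms alone do not make a pivotal individual decisive.

\begin{example}
Let $N=\{1,2,3\}$, and accept the category chosen by individual~1 together with any category that has two supporters (rule $E_5$ of FKS).
Individual~2 is pivotal when she and individual~3 are the only supporters of a category.
She is not decisive, since the category is rejected when she supports it alone. \hfill$\diamond$
\end{example}

\section{Characterisations of junta rules}\label{sec:char}

In each proof below, once the CAC $F$ is known to be a junta rule, Proposition~\ref{prop:junta} supplies condition~\eqref{eq:common} and uniqueness.
In the converse direction, only the third axiom needs checking, and these checks do not use finiteness of $N$.

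\subsection{Characterisation via Responsibility}

The first axiom provides a decisive supporter outright, so no pivot is needed and $N$ may be infinite.

\begin{axiom}[Responsibility]
If $r\in F(\cl)(x)$ and $S_r(x,\cl)\neq\emptyset$, then some $i\in S_r(x,\cl)$ has $r\in F(c_i,\dl_{-i})(x)$ for all profiles $\dl$.
\end{axiom}

\begin{theorem}\label{thm:resp}
Let $N$ be finite or infinite.
The CACs satisfying Independence, Supportiveness and Responsibility are exactly the rules $J^{(M_{x,r})}$ satisfying \eqref{eq:common}.
The juntas are unique.
\end{theorem}

\begin{proof}
Let $M_{x,r}$ be the set of individuals decisive for $(x,r)$.
A category accepted at $x$ has a supporter, so Responsibility provides a supporter whose report secures it.
By Independence, any other report of hers that supports it at $x$ secures it too, so she is decisive.
Hence $F=J^{(M_{x,r})}$.
Conversely, under a junta rule, any supporter in the junta meets the requirement of Responsibility.
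\end{proof}

\subsection{Characterisation via Split Stability}

The second axiom concerns supporters who defect to a category that nobody was using for the object.

\begin{axiom}[Split Stability]
Let $S_b(x,\cl)=\emptyset$, and let $\cl'\in\C^N$ arise from $\cl$ when a nonempty set of supporters of $a$ at $x$ switch to $b$ at $x$, all other entries staying fixed. Then:
\begin{enumerate}[label=(SS.\arabic*),noitemsep]
\item\label{ss1} $F(\cl)(x)$ and $F(\cl')(x)$ contain the same categories outside $\{a,b\}$;
\item\label{ss2} $a\in F(\cl)(x)$ if and only if $a\in F(\cl')(x)$ or $b\in F(\cl')(x)$.
\end{enumerate}
\end{axiom}

\begin{theorem}\label{thm:ss}
Let $N$ be finite and $m>p\geq3$.
The CACs satisfying Independence, Supportiveness and Split Stability are exactly the rules $J^{(M_x)}$ with $\bigcap_xM_x\neq\emptyset$.
The juntas are unique.
\end{theorem}

\begin{proof}
Fix $x$.
By Independence and $m>p$, we may take every report to agree off $x$ with one fixed surjection $X\setminus\{x\}\to P$.
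The opinions at $x$ can then be changed freely.
To \emph{merge} $b$ into $a$ is to move all supporters of $b$ at $x$ to $a$.
A merger either changes nothing or is the reverse of a defection covered by Split Stability.

Given $r$, merge all the other categories into a fixed one of them, one after another.
By \ref{ss1} this does not affect whether $r$ is accepted, and the resulting profile depends only on the set $S$ of supporters of $r$.
We may therefore write $w_r(S)=1$ if $r$ is accepted with supporters $S$, and $w_r(S)=0$ if it is rejected.

Now let $a\neq b$ and $i\notin A\subseteq N$.
Let $A$ support $a$, let $i$ support $b$, and let everyone else support a third category.
Merging $b$ into $a$ and applying \ref{ss2} gives
\begin{equation}\label{eq:split}
w_a(A\cup\{i\})=\max\{w_a(A),\,w_b(\{i\})\}.
\end{equation}

Suppose that $i$ is pivotal for $(x,r)$, so that $w_r(B\cup\{i\})=1$ and $w_r(B)=0$ for some $B\not\ni i$.
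Take any category $a$ and choose $b\notin\{a,r\}$.
Applied to $r$ and $B$, \eqref{eq:split} gives $w_b(\{i\})=1$.
Applied to $a$, it then gives $w_a(A\cup\{i\})=1$ for every $A\not\ni i$.
Thus $i$ is decisive for $(x,a)$, whatever $a$ is.
Lemma~\ref{lem:pivot} yields $F=J^{(M_x)}$, where $M_x$ is the set of individuals pivotal at $x$ for at least one category.

Conversely, a defection leaves the supporters of each category outside $\{a,b\}$ unchanged, and those who support $a$ or $b$ after it are those who supported $a$ before it.
So $J^{(M_x)}$ satisfies \ref{ss1} and \ref{ss2}.
\end{proof}

\subsection{Characterisation via Rejection Stability}

The third axiom says that reports taken from two unsuccessful profiles cannot be assembled into a successful one.

\begin{axiom}[Rejection Stability]
If $r$ is rejected at $x$ in both $\cl$ and $\dl$, then it is rejected at $x$ in every profile $\el$ such that $e_i\in\{c_i,d_i\}$ for all $i\in S_r(x,\el)$.
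\end{axiom}

\begin{theorem}\label{thm:rs}
Let $N$ be finite.
The CACs satisfying Independence, Supportiveness and Rejection Stability are exactly the rules $J^{(M_{x,r})}$ satisfying \eqref{eq:common}.
The juntas are unique.
\end{theorem}

\begin{proof}
Let $i$ be pivotal for $(x,r)$, with $r$ accepted in $\cl$ and rejected in $\cl'$.
If she is not decisive, then $r$ is rejected at $x$ in some $\dl$ with $d_i(x)=r$, and by Independence also in $(c_i,\dl_{-i})$.
Every report in $\cl$ comes from $\cl'$ or from $(c_i,\dl_{-i})$, so Rejection Stability rejects $r$ in $\cl$, a contradiction.
Thus pivotal individuals are decisive, and Lemma~\ref{lem:pivot} shows that $F$ is a junta rule.

Conversely, suppose that a junta rule accepts $r$ at $x$ in $\el$, through a supporter $i\in M_{x,r}$.
If $e_i\in\{c_i,d_i\}$, then she also secures $r$ at $x$ in $\cl$ or in $\dl$.
\end{proof}

Proposition~\ref{prop:junta}(ii) now gives the neutral versions of all three theorems.

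\begin{corollary}\label{cor:neutral}
Adding Category Neutrality in Theorem~\ref{thm:resp} or~\ref{thm:rs} leaves exactly the rules $J^{(M_x)}$ with $\bigcap_xM_x\neq\emptyset$.
Adding Object Neutrality to that, or to Theorem~\ref{thm:ss}, leaves exactly the rules $J^M$ with $M\neq\emptyset$.
\end{corollary}

\section{Infinite populations}\label{sec:inf}

With infinitely many supporters there may be no pivot, and the stability axioms allow further rules.
A nonempty family of nonempty coalitions is \emph{directed} if the intersection of any two members includes a member.
Directed families $(\M_x)_{x\in X}$ define the \emph{\textbf{limiting junta rule}}
\[
L^{(\M_x)}(\cl)(x)=\{r\in P\mid S_r(x,\cl)\cap M\neq\emptyset\text{ for all }M\in\M_x\},
\]
which is \emph{uniform} if $\M_x$ is the same for all $x$.
The condition on the juntas becomes
\begin{equation}\label{eq:sel}
\bigcap_{x\in X}M_x\neq\emptyset\quad\text{for every choice of }M_x\in\M_x,\ x\in X.
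\end{equation}

\begin{theorem}\label{thm:inf}
Let $N$ be finite or infinite.
Each of the following lists characterises, among CACs, the rules $L^{(\M_x)}$ satisfying \eqref{eq:sel}:
\begin{enumerate}[label=(\roman*),noitemsep]
\item Independence, Supportiveness and Split Stability, provided that $m>p\geq3$;
\item Independence, Supportiveness, Rejection Stability and Category Neutrality.
\end{enumerate}
With Object Neutrality added, each list characterises the uniform limiting junta rules.
\end{theorem}

The proof, in Appendix~\ref{app}, needs no further analysis of the stability axioms.
Finitely many profiles distinguish only finitely many types of individuals, so the finite theorems apply to them.
The limiting junta rules turn out to be the CACs that agree with an object-dependent junta rule on each finite set of profiles.

\section{Concluding remarks}\label{sec:concl}

Table~\ref{tab:compare} records which parts of the original proof are no longer needed.
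For the finite characterisations, the saving comes from asking only what one pivotal individual can do.
Monotonicity, the grill property and the equality of the winning families across categories all follow from the junta formula, and none has to be established beforehand.

\begin{table}[ht]
\centering
\caption{Steps of the original proof and their replacements. Numbers in the middle column refer to FKS.}
\label{tab:compare}
\small
\begin{tabularx}{\textwidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
Result & Steps in FKS & Replacement \\
\midrule
Theorem~\ref{thm:ss} & Equality of winning families (Claim~2); disjoint unions (Claim~3); grill axioms; structure of finite grills (Fact~1) & Lemma~\ref{lem:pivot} and identity~\eqref{eq:split} \\
\addlinespace
Theorem~\ref{thm:rs} & Induction on the number of profiles (Lemma~5); reduction to Responsibility (Lemma~6); Theorem~1 & Lemma~\ref{lem:pivot} and one use of the axiom \\
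\addlinespace
Theorem~\ref{thm:inf} & A grill argument for each axiom (Lemma~7); duality with filters (Fact~4, Lemma~8) & One reduction to the finite case \\
\bottomrule
\end{tabularx}
\end{table}

The proof also shows that less is needed than the axioms provide.
Condition \ref{ss2} was used only for a single defector.
Rejection Stability was used only when one report of a rejecting profile is replaced by the same individual's report from another rejecting profile.
Theorems~\ref{thm:ss} and~\ref{thm:rs} therefore remain true with these weaker requirements.

\appendix
\section{Proofs}\label{app}

\subsection*{Proof of Theorem~\ref{thm:inf}}

\begin{enumerate}[label=(\alph*)]
\item \textit{Reduction to blocs.}
Let $F$ satisfy either list, and take finitely many profiles.
Put two individuals in the same bloc if their reports coincide in each of these profiles.
There are finitely many blocs because $\C$ is finite.
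Restricted to profiles that are constant on blocs, $F$ is a CAC for the population of blocs, and it inherits the listed axioms.
By Theorem~\ref{thm:ss} or Corollary~\ref{cor:neutral}, this restriction is an object-dependent junta rule.
Replacing each junta by the union of its blocs gives an object-dependent junta rule on $N$ that agrees with $F$ at the given profiles.

\item \textit{Representation.}
Let $\M_x$ consist of the sets $N\setminus S_r(x,\cl)$, over all $r$ and $\cl$ with $r\notin F(\cl)(x)$.
For $M,M'\in\M_x$, any category $a$ and any profile $\el$,
\begin{equation}\label{eq:local}
S_a(x,\el)\cap M\cap M'=\emptyset\quad\Longrightarrow\quad a\notin F(\el)(x).
\end{equation}
Indeed, apply (a) to $\el$ and the two profiles that define $M$ and $M'$.
The resulting junta at $x$ lies within $M\cap M'$, so it contains no supporter of $a$ in $\el$.

Choosing $\el$ with $S_a(x,\el)=N\setminus(M\cap M')$ shows that $M\cap M'\in\M_x$.
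Supportiveness gives $N\in\M_x$.
Also $\emptyset\notin\M_x$, since otherwise \eqref{eq:local} would reject every category at $x$.
Thus $\M_x$ is directed.

The supporters of a rejected category miss some member of $\M_x$ by definition, and \eqref{eq:local} with $M=M'$ is the converse.
Hence $F=L^{(\M_x)}$.
For any choice of $M_x\in\M_x$, the outcomes of $J^{(M_x)}$ include those of $F$.
So $J^{(M_x)}$ is a CAC, and Proposition~\ref{prop:junta} gives \eqref{eq:sel}.
Under Object Neutrality, exchanging two objects $x$ and $y$ in every report shows that $\M_x=\M_y$.

\item \textit{Converse.}
Let $F=L^{(\M_x)}$ satisfy \eqref{eq:sel}, and take finitely many profiles.
Each rejection at $x$ in these profiles is witnessed by a member of $\M_x$ containing no supporter of the rejected category.
By directedness, some $M_x\in\M_x$ lies within all these witnesses.
Then $J^{(M_x)}$ agrees with $F$ at the given profiles.

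This junta rule is a CAC by \eqref{eq:sel}, and it satisfies both lists by Proposition~\ref{prop:junta} and the converse parts of Theorems~\ref{thm:ss} and~\ref{thm:rs}.
Each instance of the definition of a CAC, or of a listed axiom, involves at most three profiles.
Hence $F$ is a CAC satisfying both lists.
Finally, a uniform limiting junta rule satisfies \eqref{eq:sel} by directedness, and Object Neutrality by its definition. \hfill$\blacksquare$
\end{enumerate}

\end{document}
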